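\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\title{\textbf{Demixing Typical Low Rank Matrices --\\ Blind Multiuser Deconvolution with Hadamard Codes\\ at the Optimal Rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

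\begin{document}
\maketitle

\begin{abstract}
Suppose that $R$ out of $s$ devices each encode a message of length $n_1$ by a sign-scrambled partial Hadamard matrix and send it through an unknown channel of length $n_2\le n_1$. How many samples $m$ of the sum does a fast algorithm need in order to recover all messages and channels? Simulations have long indicated a multiple of $Rn_1$, whereas the available theory is quadratic in $R$. We prove that $m\ge C(R+\log^4(sm))\,n_1$ samples suffice for Gaussian messages and channels of at least polylogarithmic length. This is optimal up to the constant once $R\ge\log^4(sm)$. The active devices are unknown and their powers are arbitrary. The algorithm is iterative hard thresholding, and it converges linearly down to the noise level. We also give explicit deterministic codes that work at a nearly optimal rate. Both results follow from a general theorem for demixing matrices with random singular vectors, in which restricted isometry is replaced by a symmetry and an average condition that can be certified in polynomial time.
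\end{abstract}

\section{Introduction}

In low rank demixing one has to find low rank matrices $X_1,\dots,X_s\in\C^{n_1\times n_2}$ from a single vector
\begin{equation}\label{model}
y=\sum_{k=1}^s\A_k(X_k)+e\in\C^m,
\end{equation}
where the linear maps $\A_k$ are known and $e$ is noise. Strohmer and Wei \cite{SW} introduced an Amalgam restricted isometry property (ARIP) for this problem. They used it to show that, for Gaussian $\A_k$, hard thresholding succeeds when $m$ is proportional to the number of unknowns. They left open the case of structured measurements, which is the case that arises in applications.

The leading application is random access in the Internet-of-Things. Device $k$ encodes a message $x_k\in\C^{n_1}$ by a matrix $C_k$, the codeword is convolved with an unknown channel $h_k\in\C^{n_2}$, and the base station records
\begin{equation}\label{iot}
y=\sum_{k=1}^s h_k*(C_kx_k)+e .
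\end{equation}
This is \eqref{model} with $X_k=x_kh_k^T$. Only $R$ of the devices are active, and their received powers may be very different. A practical encoder is $C_k=D_kH$, where $H$ is a partial Hadamard matrix and $D_k$ is a diagonal matrix of signs. For this encoder, with Gaussian messages and channels, the experiments in \cite{SW} show recovery at $m\approx 3R(n_1+n_2)$. The ARIP cannot explain this, because it fails for \eqref{iot} unless $m\gtrsim n_1n_2$ (see Section~\ref{s:iot}).

We prove that the observed scaling is correct. With random signs,
\[
m\ge C\big(R+\log^4(sm)\big)\,n_1
\]
samples suffice (Theorem~\ref{thm:random}). The logarithm is paid once rather than once per device, and the powers play no role. With explicit signs of Gold type, $m\ge CRn_1\log^4(sm)$ samples suffice for every active set of size $R\le cn_2/\log(sm)$ (Theorem~\ref{thm:explicit}).

Both results come from Theorem~\ref{thm:main}, which concerns fixed operators and constituents of general ranks with random singular vectors. Its proof regards the factors of the iterates as Lipschitz functions of the Gaussian variables that generate the signal. For any seminorm, a centered Lipschitz function of Gaussians is no larger than a Gaussian vector of the same scale. Hence the operators act on the iterates as well as they act on fresh random matrices. This in turn keeps the Lipschitz constant of the next iterate bounded.

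\subsection{State of the Art}

Most of the theory for \eqref{iot} assumes Gaussian encoders, following the single-user analysis of Ahmed, Recht and Romberg \cite{ARR}. Ling and Strohmer \cite{LS17} showed that nuclear norm minimization succeeds with $m$ quadratic in the number of users. Jung, Krahmer and St\"oger \cite{JKS} reduced this to a linear dependence, multiplied by several logarithms and a coherence of the channels. The guarantees for the faster gradient methods of \cite{LS19,DS} are again quadratic, and they grow polynomially with the ratio of the largest to the smallest power. Hadamard encoders appear in \cite{LS19,SW} only in simulations.

The closest result is due to Hameed and Ahmed \cite{HA}, who treat sign-modulated encoders. Their bound is quadratic in the number of users and polynomial in the power ratio. It also diverges as the target error tends to zero. They leave linear scaling and exact recovery as open problems. The results just described allow deterministic incoherent signals, and \cite{HA} allows more general matrices $H$. We instead assume the random signals that are used in the experiments.

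Trading randomness in the measurements for randomness in the signal is a familiar step in sparse recovery. Tropp \cite{Tropp} and Cand\`es and Plan \cite{CP} showed that coherence and a norm bound suffice for typical sparse vectors, and Theorems~\ref{thm:coh} and~\ref{thm:main} form a low rank counterpart. Our signal model is the random orthogonal model of Cand\`es and Recht \cite{CR}, whose Neumann series certificate we also use. It has far less randomness than the model of McCoy and Tropp \cite{MT}, where the whole matrix space is rotated.

Thresholding at a decreasing level is a known device \cite{CK}. Control of the error in spectral norm has led to bounds linear in the rank for Gaussian sensing \cite{SZ}, and a multiscale scheme has done so for matrix completion \cite{CLY}. The dependence between iterates and measurements is usually handled by leave-one-out arguments \cite{MWCC}, which need independent measurements. We use the Maurey--Pisier inequality \cite{Pisier} in their place.

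\subsection{Outline and Notation}

Section~\ref{s:setup} contains the general results and the algorithm. Section~\ref{s:iot} applies them to \eqref{iot}. The proofs are in Section~\ref{s:proofs}, open problems are in Section~\ref{s:concl}, and the standard inequalities that we use are stated in the Appendix.

A tuple $Z=(Z_1,\dots,Z_s)$ of matrices is identified with the block diagonal matrix that it defines. Products are thus taken blockwise, the spectral norm is $\|Z\|=\max_k\|Z_k\|$, and $\|Z\|_F$ and $\|Z\|_*$ are the Frobenius and nuclear norms. Complex spaces are regarded as real Hilbert spaces. The letters $c,C$ denote positive absolute constants.

\section{Average Amalgam-RIP and Algorithm}\label{s:setup}

\subsection{Problem Setup and Average Amalgam-RIP}

Let $n_1\ge n_2$. Fix ranks $r_k\ge0$, and put $R=\sum_kr_k\ge1$ and $r=\max_kr_k$. We call $k$ \emph{active} if $r_k>0$. The constituents are
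\[
X_k=U_k\Sigma_kV_k^*,
\]
where the $\Sigma_k$ are arbitrary fixed positive diagonal $r_k\times r_k$ matrices. The $U_k$ and $V_k$ are independent and uniformly distributed among matrices with orthonormal columns. The noise is independent of them, and its real and imaginary parts have i.i.d.\ $\mathcal N(0,\sigma^2)$ entries, with $\sigma\ge0$. The operators are deterministic. We write
\[
\A(Z)=\sum_k\A_k(Z_k),\qquad \cE=\A^*\A-\mathcal I .
\]

A \emph{left frame} is a tuple $F$ with $F_k\in\C^{n_1\times r_k}$, and a \emph{right frame} is a tuple with $F_k\in\C^{n_2\times r_k}$. A \emph{Gaussian frame} has i.i.d.\ complex Gaussian entries, of variance $1/n_1$ on the left and $1/n_2$ on the right. Let $\cJ_F(B)=FB^*$ if $F$ is a left frame and $\cJ_F(B)=BF^*$ if $F$ is a right frame. Here $B$ ranges over frames of the other side, and both spaces carry the Frobenius norm. The adjoint $\cJ_F^*(Z)$ is $Z^*F$ or $ZF$, respectively. We use the real-bilinear maps
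\[
\B_0(F,F')=\cE(FF'^*)\quad(F\text{ left},\ F'\text{ right}),\qquad
\B_1(F,F')=\cJ_F^*\,\cE\,\cJ_{F'}\quad(\text{any sides}),
\]
and call their spectral norms the \emph{tests} of the pair $F,F'$.

\begin{definition}[Average ARIP]
The operators satisfy the average ARIP with parameter $\delta$ if every test of two independent Gaussian frames has $L^2$ norm at most $\delta$, and at most $\delta\sqrt{n_2/n_1}$ when both are left frames.
\end{definition}

This condition involves only the action of $\A$ on randomly placed tangent spaces of the set of low rank matrices. In the worst case, $\A$ may be far from an isometry. All we need there is that the \emph{peak gain}
\[
\kappa=\max\Big\{1,\ \max_k\max_{\|u\|=\|v\|=1}\|\A_k(uv^*)\|\Big\}
\]
is somewhat smaller than $\sqrt{n_2}$. We also need a symmetry.

\begin{definition}[Balanced operators]
The operators are balanced if there is a finite group $\mathcal G$ of pairs $(O_1,O_2)$ of unitary tuples such that, for every tuple $Z$,
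\[
\|\A(O_1ZO_2^*)\|=\|\A(Z)\|\ \text{ for all }(O_1,O_2)\in\mathcal G,\qquad
\frac1{|\mathcal G|}\sum_{\mathcal G}\|\A(O_1Z)\|^2=\|Z\|_F^2 .
\]
\end{definition}

Hadamard encoders are balanced for every choice of signs (Lemma~\ref{lem:code}). For $s=1$, so is every normalized list of Pauli observables, with the Pauli group acting by conjugation.

The average ARIP can be certified by computing a few matrix norms. View the block $\cE_{kk'}$ of $\cE$ as an array with indices $(i,j;i',j')$, where $i,i'$ take $n_1$ values and $j,j'$ take $n_2$ values. Each split of the four indices into row and column indices gives a matrix, called a flattening. The \emph{coherence} $\mu$ is the least number such that, for all $k,k'$,
\begin{itemize}
\item the flattenings $(i\,|\,ji'j')$ and $(ij'\,|\,i'j)$ have norm at most $\mu n_2$;
\item the flattenings $(j\,|\,ii'j')$ and $(ii'\,|\,jj')$ have norm at most $\mu\sqrt{n_1n_2}$.
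\end{itemize}
Let $\cE_{\rm act}$ be the submatrix of $\cE$ formed by the blocks with $k$ and $k'$ active.

\begin{theorem}\label{thm:coh}
Any operators $\{\A_k\}_{k=1}^s$ satisfy $\kappa^2\le1+\mu n_2$ and the average ARIP with
\[
\delta=C\log(2sn_1)\Big(\mu\sqrt R+\frac{r\,\|\cE_{\rm act}\|}{n_2}\Big).
\]
\end{theorem}

For the explicit codes below, $\mu$ is of order $\sqrt{n_1/m}$ up to a logarithm. It is the factor $\sqrt R$, in place of $R$, that then leads to a number of measurements linear in $R$.

\subsection{Iterative Hard Thresholding with a Decreasing Level}

Let $\zeta$ be the even $C^1$ function that equals $0$ on $[0,\frac12]$, $\cos^2(\pi x)$ on $[\frac12,1]$, and $1$ on $[1,\infty)$. Put $f(x)=x\,\zeta(x/2)$. Thus $f(x)=0$ for $|x|\le1$ and $f(x)=x$ for $|x|\ge2$. For a rectangular matrix $Y$, we define $f(Y)$ by applying $f$ to the singular values. Algorithm~\ref{alg} is the iterative hard thresholding method of \cite{SW}, with unit step size and with truncation to a given rank replaced by this smoothed threshold. It is told neither the ranks nor the active set.

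\begin{algorithm}[ht]
\caption{Iterative Hard Thresholding with a Decreasing Level}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input}: levels $\lambda_0\ge\lambda_*\ge0$. \textbf{Initialization}: $X_{k,0}=0$
\FOR{$t=0,1,\dots$}
\STATE $\lambda_t=\max\{2^{-t}\lambda_0,\lambda_*\}$ and $z_t=y-\sum_k\A_k(X_{k,t})$
\FOR{$k=1,\dots,s$}
\STATE $X_{k,t+1}=\lambda_t\,f\big((X_{k,t}+\A_k^*(z_t))/\lambda_t\big)$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C$ with the following property. Let the operators be balanced and satisfy the average ARIP with $\delta\le c$. Assume that
\[
r\le cn_2\qquad\text{and}\qquad p:=cn_2/\kappa^2\ge C\log(2sn_1).
\]
Fix $\lambda_*\ge C(\sigma\sqrt{n_1}+\E\|\A^*e\|)$ and $\lambda_0\ge\max\{\|\Sigma\|,\lambda_*\}$. Then the following hold with probability at least $1-e^{-p/2}$.
\begin{enumerate}
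\item[(i)] For all $k$ and all $0\le t\le e^{p/10}$, the iterates of Algorithm~\ref{alg} satisfy
\[
\rank X_{k,t+1}\le r_k,\qquad \|X_{k,t+1}-X_k\|\le3\max\{2^{-t}\lambda_0,\lambda_*\}.
\]
\item[(ii)] $X$ is the unique minimizer of $\sum_k\|Z_k\|_*$ subject to $\A(Z)=\A(X)$.
\end{enumerate}
\end{theorem}

No condition number appears, and the error bound holds for each constituent separately. Strohmer and Wei asked whether a local form of the ARIP is enough for nuclear norm minimization. Part (ii) gives a positive answer for balanced operators and random singular vectors.

\section{Application to the Internet-of-Things}\label{s:iot}

Let $m=Jn_1$. When $J$ and $n_1$ are powers of two, the first $n_1$ columns of the normalized Sylvester--Hadamard matrix of order $m$ are
\[
H=J^{-1/2}\,\mathbf 1_J\otimes H_{n_1},
\]
where $H_{n_1}$ is the normalized Hadamard matrix of order $n_1$. We take this as the definition of $H$ for all $J$ and $n_1$, allowing any unitary $H_{n_1}$. Let $C_k=D_kH$ with $D_k=\diag(\eps_{k,u})_{u\in\mathbb Z_m}$ and $\eps_{k,u}=\pm1$. As in \cite{SW}, the convolution in \eqref{iot} is circular and $h_k$ is padded with zeros.

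We fix a set of $R$ active devices. For each of them, $x_k$ and $h_k$ have independent uniformly distributed directions and arbitrary fixed lengths. Conditioning on the lengths shows that this covers complex Gaussian messages and channels with arbitrary variances.

The signal law, the algorithm and the nuclear norm are unitarily invariant, so we may absorb $H_{n_1}$ into $x_k$. Let $S$ be the cyclic shift on $\C^m$ and let $\mathbf e_u$ be the standard basis. With congruences taken modulo $n_1$, we then have
\begin{equation}\label{op}
\A_k(Z)=\sum_{i=0}^{n_1-1}\sum_{j=0}^{n_2-1}Z_{ij}\,S^jc_{k,i},\qquad
c_{k,i}=J^{-1/2}\sum_{u\equiv i}\eps_{k,u}\mathbf e_u .
\end{equation}

To see that the ARIP fails, take $x_i=\eps_{k,i}/\sqrt{n_1}$, and let $h$ be the unit vector that is constant on the first $\lceil n_2/2\rceil$ taps and zero elsewhere. The codeword equals $m^{-1/2}$ on its first $n_1$ entries. Hence $\|\A_k(xh^T)\|^2\ge n_1n_2/(4m)$.

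Throughout this section $\ell=\log(sm)$.

\subsection{Random Signs}

\begin{theorem}\label{thm:random}
Let the signs $\eps_{k,u}$ be independent and uniform. Assume that $C\ell\le n_2\le n_1$, that $n_1\ge\ell^4$, and that
\[
m\ge C\,(R+\ell^4)\,n_1 .
\]
Let $\lambda_*=C\sigma\sqrt{n_1}$ and fix $\lambda_0\ge\max\{\|X\|,\lambda_*\}$. Then, with probability at least $1-1/(sm)$, the iterates of Algorithm~\ref{alg} satisfy
\[
\|X_{k,t+1}-x_kh_k^T\|\le3\max\{2^{-t}\lambda_0,\ C\sigma\sqrt{n_1}\}\qquad(1\le k\le s,\ 0\le t\le sm).
\]
These iterates have rank at most one for active devices and vanish for inactive ones. On the same event, nuclear norm minimization recovers every $x_kh_k^T$ exactly from noiseless data.
\end{theorem}

The unknowns have $R(n_1+n_2-1)$ complex degrees of freedom, so the bound on $m$ is optimal up to a constant when $R\ge\ell^4$. The noise term also has the right order. Indeed, suppose that the direction of $h_k$ and all other constituents are known. What remains is a linear model with $n_1$ columns of unit norm, in which least squares has mean squared error at least $2\sigma^2n_1$.

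Only the leading singular triplet of $X_{k,t}+\A_k^*(z_t)$ is needed in each step. A product of this matrix with a vector costs $O(m\log m)$ operations. The proof shows that its second singular value is at most $\lambda_t/8$, so the power method converges at a fixed geometric rate whenever the leading one survives the threshold. Our theorems are stated for exact decompositions.

\subsection{Explicit Signs}

The following construction uses trace sequences of the kind introduced by Gold \cite{Gold}. Let $J=2^d-1$ with $d\ge3$. Let $\alpha$ generate the multiplicative group of $\mathbb F=\mathbb F_{2^d}$, and put $b=\lceil\log_2(sn_1)/d\rceil$. For each pair $(k,i)$, encode $i\bmod 2^d$ injectively as $v_0\in\mathbb F$, and encode $(k,\lfloor i/2^d\rfloor)$ injectively as $(v_1,\dots,v_b)\in\mathbb F^b$. Set
\begin{equation}\label{gold}
P_{k,i}(z)=v_0z+z^3+\sum_{j=1}^bv_jz^{2j+3},\qquad
\eps_{k,\,i+an_1}=(-1)^{\Tr P_{k,i}(\alpha^a)}\quad(a\in\mathbb Z_J).
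\end{equation}

\begin{theorem}\label{thm:explicit}
Let the signs be given by \eqref{gold} and let $\sigma=0$. Assume that $CR\ell\le n_2\le n_1$ and
\[
m\ge Cb^2\ell^2\,Rn_1 .
\]
Then, for every set of $R$ active devices and all powers, the conclusions of Theorem~\ref{thm:random} hold with probability at least $1-1/(sm)$ over the messages and channels.
\end{theorem}

We always have $b\le C\ell$, and $b$ is bounded when $J$ is at least a fixed power of $sn_1$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:coh}}

For unit vectors $u,v$, the number $\|\A_k(uv^*)\|^2-1$ is a contraction of $\cE_{kk}$ with four unit vectors. It is therefore bounded by the norm of any flattening, which gives $\kappa^2\le1+\mu n_2$.

Since $\cE_{k'k}=\cE_{kk'}^*$, the flattenings that isolate $i'$ or $j'$ obey the same bounds as those that isolate $i$ or $j$. Hence every flattening other than $(ij\,|\,i'j')$ has norm at most $\mu\sqrt{n_1n_2}$. Index the $R$ columns of a frame by pairs $(k,a)$ with $1\le a\le r_k$. We apply Lemma~\ref{lem:matrix}(b), first with Gaussian entries of unit variance.

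In $\B_0$, the row and column indices are $(k,i)$ and $(k,j)$. The Gaussian indices are $(k',a',i')$ and $(k',a',j')$. If these are placed on opposite sides, the resulting matrix is block diagonal in $(k,k',a')$, and its blocks are flattenings. If they are placed on the same side, it is block diagonal in $k$, and each block is a stack of $R$ flattenings. All four norms are thus at most $\sqrt R\,\mu\sqrt{n_1n_2}$.

In $\B_1$, the row index and the first Gaussian index both contain $(k,a)$, and they carry one of $i,j$ each. The column index and the second Gaussian index both contain $(k',a')$, and they carry one of $i',j'$ each. There are three cases.
\begin{itemize}
\item The first Gaussian index joins the rows and the second joins the columns. We obtain $\cE_{\rm act}$ with the block $\cE_{kk'}$ repeated $r_k\times r_{k'}$ times. The norm is at most $r\|\cE_{\rm act}\|$.
\item They are placed the other way round. The matrix is block diagonal in $(k,a,k',a')$, and its blocks are flattenings other than $(ij\,|\,i'j')$.
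\item They are on the same side. The matrix is block diagonal, and each block is a stack of $R$ flattenings that isolate one index.
\end{itemize}

It remains to restore the variances. For a left and a right frame, the factor is $(n_1n_2)^{-1/2}$. For two left frames it is $1/n_1=\sqrt{n_2/n_1}\,(n_1n_2)^{-1/2}$, as required. For two right frames it is $1/n_2$. In this last case only $(ij'\,|\,i'j)$ and the flattenings that isolate $i$ or $i'$ occur in the last two items, and these have norm at most $\mu n_2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Gaussian coordinates.}
Write $U=\Gamma_1(\Gamma_1^*\Gamma_1)^{-1/2}$, $V=\Gamma_2(\Gamma_2^*\Gamma_2)^{-1/2}$ and $e=\sigma e_0$, where all real coordinates of $\Gamma_1,\Gamma_2,e_0$ are independent standard normal variables. The algorithm sees $e$ only through $\A^*e$, so we project $e_0$ onto the range of $\A$. Put $g_1=(\Gamma_1,e_0)$, $g_2=\Gamma_2$ and $g=(g_1,g_2)$. All objects below are functions of $g$.

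Distances between values of $g$ are Euclidean. A dot denotes the derivative in a direction $\dot g$, whose size we measure by
\[
|\dot g|^2=\|\dot g_1\|^2/n_1+\|\dot g_2\|^2/n_2 .
\]
A frame-valued function $F$ is \emph{$L$-tame} at a point if it is $C^1$ nearby and satisfies there
\[
\|F\|\le L,\qquad \|\dot F\|_F\le L\quad\text{whenever }|\dot g|\le1 .
\]

We may enlarge $\mathcal G$ so that it contains $(\pm I,\pm I)$. The group acts orthogonally on $g$: it maps $\Gamma_i$ to $O_i\Gamma_i$, and it acts on the range of $\A$ by $\A(Z)\mapsto\A(O_1ZO_2^*)$. In particular, $(-I,I)$ maps $(g_1,g_2)$ to $(-g_1,g_2)$. A left or right frame $F(g)$ is \emph{equivariant} if this action multiplies it by $O_1$ or $O_2$, respectively. The map $\cE$ commutes with $Z\mapsto O_1ZO_2^*$. Hence $X$, $\A^*e$ and all iterates transform in this way, and tests of equivariant frames are invariant.

\paragraph{Lipschitz frames behave like Gaussian frames.}

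\begin{lemma}\label{lem:compare}
Let $F,F'$ be equivariant Lipschitz frames with $\|\dot F\|_F,\|\dot F'\|_F\le\Lambda(g)|\dot g|$ almost everywhere. Then each of their tests satisfies $\E\|\B(F,F')\|\le C\delta\,\E\Lambda^2$.
\end{lemma}

\begin{proof}
Let $G,G'$ be independent Gaussian frames of the same sides as $F,F'$. We first claim that, for every seminorm $\nu$,
\begin{equation}\label{linear}
\|\nu(F)\|_{L^2}\le C\|\Lambda\|_{L^2}\|\nu(G)\|_{L^2}.
\end{equation}
A left frame is odd in $g_1$, and its Jacobian in $g_1$ has norm at most $\Lambda/\sqrt{n_1}$. A right frame has mean zero, and its Jacobian in $g$ has norm at most $\Lambda/\sqrt{n_2}$. So \eqref{linear} follows from Lemma~\ref{lem:gauss}(a),(b), applied in $g_1$ for fixed $g_2$ in the first case and in $g$ in the second.

Next we check that $\B(F,F')$ is centered. If the frames have different sides, it is odd in $g_1$. Suppose they have the same side. By balance and polarization, the average of $\langle O_1Z,\cE(O_1Z')\rangle$ over $\mathcal G$ is zero for all $Z,Z'$. The same is true of $\langle ZO_2^*,\cE(Z'O_2^*)\rangle$, because $\|\A(ZO_2^*)\|=\|\A(O_1^*Z)\|$. Thus $\B_1(F,F')$ averages to zero over each orbit, and its expectation vanishes.

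Apply Lemma~\ref{lem:gauss}(a) to $\B(F,F')$, in $g_1$ if the sides differ and in $g$ otherwise. The derivative is $\B(\dot F,F')+\B(F,\dot F')$. Given $g$, the frame $\dot F$ is Gaussian, with covariance at most $C\beta^2\Lambda^2$ times that of $G$. Here $\beta=\sqrt{n_1/n_2}$ for two left frames, and $\beta=1$ in all other cases. The same holds for $\dot F'$. Define the seminorms $\nu(A)=\E\|\B(A,G')\|$ and $\nu'(A)=\E\|\B(G,A)\|$. Lemma~\ref{lem:gauss}(b), Cauchy--Schwarz and \eqref{linear} give
\[
\E\|\B(F,F')\|\le C\beta\,\E\big[\Lambda\,(\nu(F)+\nu'(F'))\big]
\le C\beta\,\E\Lambda^2\,\big(\E\|\B(G,G')\|^2\big)^{1/2}\le C\delta\,\E\Lambda^2 .\qedhere
\]
\end{proof}

\paragraph{Localization.}
The frames produced by the algorithm are tame only where the earlier tests are small, so Lemma~\ref{lem:compare} has to be localized. Lemma~\ref{lem:step} below provides an absolute constant $C_1\ge1$. We set
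\[
L=2C_1,\qquad \eta=1/(200L).
\]
After that we choose the constant $c$ of the theorem small, and then $C$ large.

Let $\Omega_0$ be the invariant set on which $\|\A^*e\|\le\lambda_*/64$ and all singular values of the blocks of $\Gamma_i$ lie in $[\sqrt{n_i},2\sqrt{n_i}]$. Let $\Omega^+$ be its closed $10\sqrt p$-neighborhood. We have $\|\A(Z)\|\le\kappa\|Z\|_*$ and, by duality, $\|\A^*w\|\le\kappa\|w\|$. Also $r,p\le cn_2$ and $\kappa\sqrt p\le\sqrt{n_1}$. Gaussian concentration and the usual singular value bounds \cite{Ver} therefore give $\PP(\Omega_0)\ge1-e^{-p}$.

On $\Omega^+$ the singular values lie in $[\sqrt{n_i}/2,3\sqrt{n_i}]$. Differentiating the formulas for $U$ and $V$ shows that they are $C_0$-tame there, for an absolute $C_0\ge1$. Moreover, on $\Omega^+$ and for $|\dot g|\le1$,
\begin{equation}\label{noise}
\|\A^*e\|\le\lambda_*/32,\qquad \|\dot e\|\le\sigma\sqrt{n_1}\le\eta\lambda_* .
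\end{equation}

We record three deterministic bounds. The first is immediate, and the others follow from $\|\A\cJ_A\|\le\kappa\|A\|_F$ and $\|\A^*w\|\le\kappa\|w\|$:
\begin{align}
\|\A\cJ_F\|^2&\le\|F\|^2+\|\B_1(F,F)\|,\label{d1}\\
\|\B(A,F)\|,\ \|\B(F,A)\|&\le\|A\|_F\big(\kappa\|\A\cJ_F\|+\|F\|\big),\label{d2}\\
\|\B(F,F')\|&\le2\kappa^2R\,\|F\|\,\|F'\|.\label{d3}
\end{align}

\begin{lemma}\label{lem:boot}
Let $F^1,\dots,F^N$ be equivariant frames, with $N^2+1\le e^p/4$. Suppose that each $F^j$ is defined and $L$-tame at every point of $\Omega^+$ where all tests among $F^1,\dots,F^{j-1}$ are at most $\eta$. Then, with probability at least $1-(N^2+1)e^{-p}$, we have $g\in\Omega_0$ and all tests among $F^1,\dots,F^N$ are at most $\eta$.
\end{lemma}

\begin{proof}
List the tests as $\phi_1,\phi_2,\dots$ in the following order. For each $j$ in turn, take first $\|\B_1(F^j,F^j)\|$ and then the tests of $F^j$ against the earlier frames. There are at most $N^2$ tests. Define invariant sets $\Omega_i=\{x\in\Omega_{i-1}:\phi_i(x)\le\eta/2\}$.

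Consider a point of $\Omega^+$ at which $\phi_1,\dots,\phi_i\le\eta$. By \eqref{d1} and \eqref{d2}, the slope of $\phi_i$ there is at most $6L^2\kappa/\sqrt{n_2}$. For small $c$ this is at most $\eta/(40\sqrt p)$. Now take a segment of length at most $10\sqrt p$ that starts in $\Omega_i$. By continuity and induction on the index, each of $\phi_1,\dots,\phi_i$ stays below $\eta$ on the segment and varies by at most $\eta/4$. This has two consequences.
\begin{enumerate}
\item[(a)] The two frames $F,F'$ in the test $\phi_i$ are $L$-tame at all points at distance less than $10\sqrt p$ from $\Omega_{i-1}$.
\item[(b)] Let $\Omega'=\{x\in\Omega_{i-1}:\phi_i(x)\le\eta/4\}$. Every point of $\Omega_{i-1}$ at distance less than $10\sqrt p$ from $\Omega'$ belongs to $\Omega_i$.
\end{enumerate}

Assume inductively that $\PP(\Omega_{i-1})\ge1-ie^{-p}\ge3/4$. Put
\[
\chi(x)=\min\big\{1,\ (9\sqrt p-\dist(x,\Omega_{i-1}))_+\big\}.
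\]
By (a), the frames $\chi F$ and $\chi F'$, extended by zero, are Lipschitz and equivariant. Since $\|F\|_F\le L\sqrt R$, they satisfy the hypothesis of Lemma~\ref{lem:compare} with
\[
\Lambda=L+L\sqrt{Rn_1}\;\mathbf 1\{\dist(g,\Omega_{i-1})\ge8\sqrt p\}.
\]
By Lemma~\ref{lem:gauss}(c), the event in the indicator has probability at most $e^{-32p}\le1/(Rn_1)$. Hence $\E\Lambda^2\le4L^2$.

Since $\chi=1$ on $\Omega_{i-1}$, Lemma~\ref{lem:compare} and Markov's inequality bound $\PP(\Omega_{i-1}\setminus\Omega')$ by an absolute multiple of $L^2\delta/\eta$. For small $c$ this is at most $1/4$. Thus $\PP(\Omega')\ge1/2$. By (b) and Lemma~\ref{lem:gauss}(c), $\PP(\Omega_{i-1}\setminus\Omega_i)\le e^{-p}$. This completes the induction.
\end{proof}

\paragraph{One thresholding step.}
The next lemma is deterministic. Its constant depends neither on the singular values of $X$ nor on the tameness of earlier frames. For a tuple $W$, define
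\[
U^{(0)}=U,\quad V^{(0)}=V,\qquad U^{(a+1)}=4WV^{(a)},\quad V^{(a+1)}=4W^*U^{(a)} .
\]
Let $P_U^\perp=I-UU^*$ and $P_V^\perp=I-VV^*$. The projection onto the tangent space $T$ at $X$ is
\begin{equation}\label{PT}
\cP_T(W)=U(W^*U)^*+(P_U^\perp WV)V^* .
\end{equation}

\begin{lemma}\label{lem:step}
There is an absolute constant $C_1\ge C_0$ with the following property. Let $\lambda>0$, and let $W$ be $C^1$ near a point of $\Omega^+$ at which $\|W\|\le1/8$. Consider, at that point, the condition
\begin{equation}\label{key}
\|\dot WV^{(a)}\|_F,\ \|\dot W^*U^{(a)}\|_F\le1/16\qquad\text{whenever }|\dot g|\le1 .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{key} holds for all $a<a'$, then $U^{(a')}$ and $V^{(a')}$ are $C_1$-tame. If it holds for $a=0$, then the factors in \eqref{PT} are $C_1$-tame.
\item[(b)] If \eqref{key} holds for all $a$, then $D=X/\lambda-f(X/\lambda+W)$ is, near the point, a sum of three products $AB^*$ of $C_1$-tame frames, given by \eqref{factor} below. They are equivariant if $W$ transforms like $X$.
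\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|U^{(a)}\|,\|V^{(a)}\|\le2^{-a}$. By \eqref{key}, $\|\dot U^{(a+1)}\|_F\le\frac14+\frac12\|\dot V^{(a)}\|_F$, and likewise with $U$ and $V$ exchanged. So these frames are $C_0$-tame. The claim about \eqref{PT} follows by the product rule.

(b) Rescale $\Sigma$ so that $\lambda=1$. We pass to Hermitian dilations, block by block:
\[
\wt Z=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
E=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad P^\perp=I-EE^*,\qquad Y=\wt X+\wt W .
\]
Then $\wt X=E\wt\Sigma E^*$. Since $f$ is odd, $\wt D=\wt X-f(Y)$. Also $\|D\|\le\|W\|+\sup_x|x-f(x)|\le3$.

\emph{Factorization.} Since $YP^\perp=\wt WP^\perp$ and $|\zeta(x)/x|\le2$, we have $\|\zeta(Y)P^\perp\|\le2\|W\|\le1/4$. Near the point we may therefore define
\[
M=\big(I-\zeta(Y)P^\perp\big)^{-1}\zeta(Y)E .
\]
From $f=\zeta f$ we get $f(Y)=\zeta(Y)EE^*f(Y)+\zeta(Y)P^\perp f(Y)$, that is, $f(Y)=ME^*f(Y)$. As $\zeta$ is even, the off-diagonal corners of $M$ vanish. Its upper left corner $M_1$ is a left frame with $f(X+W)=M_1U^*f(X+W)$. Since $P_U^\perp X=0$ and $XP_V^\perp=0$, it follows that $P_U^\perp DP_V^\perp=P_U^\perp M_1U^*DP_V^\perp$. Hence
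\begin{equation}\label{factor}
D=U\,(D^*U)^*+(P_U^\perp DV)\,V^*+(P_U^\perp M_1)\,(P_V^\perp D^*U)^* .
\end{equation}
All six factors are bounded in norm. By the product rule, it remains to bound the derivatives of $\wt D$ and $\zeta(Y)$ in Frobenius norm by an absolute constant.

\emph{The large eigenvalues.} Let $Q$ be the spectral projection of $Y$ for $\{|x|>1/2\}$. Let $Y^\dagger$ be the inverse of $Y$ on the range of $Q$, extended by zero, so that $\|Y^\dagger\|\le2$. Then
\[
Q=YY^\dagger=EK+\wt WQY^\dagger,\qquad K=E^*\wt XY^\dagger=E^*(Q-\wt WY^\dagger),\qquad\|K\|\le2 .
\]
Iterating gives $Q=\sum_{a\ge0}(4\wt W)^aE\,K\,(Y^\dagger/4)^a$. The two nonzero corners of $(4\wt W)^aE$ are $U^{(a)}$ and $V^{(a)}$. So \eqref{key} yields
\begin{equation}\label{WQ}
\|\dot{\wt W}Q\|_F\le\sum_{a\ge0}\tfrac18\cdot2\cdot2^{-a}=\tfrac12 .
\end{equation}

\emph{Derivatives.} The matrix $\Xi=\dot EE^*-E\dot E^*-E(E^*\dot E)E^*$ is skew-Hermitian. It satisfies $\Xi E=\dot E$ and $\|\Xi\|_F\le6C_0$. Thus $\dot{\wt X}=[\Xi,\wt X]$, and
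\[
\dot Y=[\Xi,Y]+Z,\qquad Z=\dot{\wt W}-[\Xi,\wt W].
\]
For $\varphi\in\{f,\zeta\}$, unitary covariance shows that the derivative of $\varphi(Y)$ is $[\Xi,\varphi(Y)]+d\varphi_Y(Z)$. Both functions vanish on $[-\frac12,\frac12]$. So Lemma~\ref{lem:DK} and \eqref{WQ} give
\[
\|d\varphi_Y(Z)\|_F\le2\|\varphi'\|_\infty\|ZQ\|_F\le2\|\varphi'\|_\infty\big(\tfrac12+\tfrac14\|\Xi\|_F\big).
\]
This bounds the derivative of $\zeta(Y)$. It also bounds $\dot{\wt D}=[\Xi,\wt D]-df_Y(Z)$, because $\|D\|\le3$.
\end{proof}

\paragraph{Proof of (i).}
Let $\Delta_t=(X_k-X_{k,t})_k$. We build a list of equivariant frames for Lemma~\ref{lem:boot}. It starts with $U,V$, and for each $t$ it contains the factors of a representation
\begin{equation}\label{rep}
\Delta_t=\lambda_t\sum_{i=1}^3A^i(B^i)^* .
\end{equation}
For $t=0$ we take $A^1=U\Sigma/\lambda_0$ and $B^1=V$, with the other factors zero.

Suppose that the factors of $\Delta_t$ have been listed. Consider a point of $\Omega^+$ at which all tests so far are at most $\eta$. The algorithm applies $f$ to $X/\lambda_t+W$, where
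\[
W=(\cE\Delta_t+\A^*e)/\lambda_t .
\]
By \eqref{noise}, $\|W\|\le3\eta+1/32\le1/8$. Differentiating \eqref{rep} gives
\[
\dot W=\sum_{i=1}^3\big(\cE\cJ_{B^i}\dot A^i+\cE\cJ_{A^i}\dot B^i\big)+\A^*\dot e/\lambda_t .
\]
Let $F$ be a frame with $\|F\|\le1$ whose tests against itself and against the six factors are at most $\eta$. Then \eqref{noise} and \eqref{d1} imply
\begin{equation}\label{small}
\|\cJ_F^*\dot W\|_F\le6L\eta+2\eta\le1/16 .
\end{equation}
For $F=U^{(a)}$ and $F=V^{(a)}$, this is \eqref{key}.

Append $U^{(a)},V^{(a)}$ to the list for $a=1,\dots,\lfloor p\rfloor$, in this order. By \eqref{small} and Lemma~\ref{lem:step}(a), each of them is tame wherever the earlier tests are at most $\eta$. For $a>p$ the tests needed in \eqref{small} hold automatically. Indeed, by \eqref{d3} they are at most $2\kappa^2RL2^{-p}\le\eta$. So wherever the listed tests are at most $\eta$, condition \eqref{key} holds for every $a$.

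Lemma~\ref{lem:step}(b) now factors $\Delta_{t+1}/\lambda_t$ into $C_1$-tame frames. Multiplying the left factors by $\lambda_t/\lambda_{t+1}\le2$ gives \eqref{rep} for $t+1$, with $L$-tame frames. We append these and continue up to $t=\lfloor e^{p/10}\rfloor$.

Together with the frames added below for (ii), the list has length $N=O(pe^{p/10})$. Thus $N^2+1\le e^{p/2}$, and by Lemma~\ref{lem:boot} all tests are at most $\eta$ with probability at least $1-e^{-p/2}$. On this event $\|W\|\le1/8$ in every step, which gives $\|\Delta_{t+1}\|\le3\lambda_t$. By Weyl's inequality, at most $r_k$ singular values of $X_k/\lambda_t+W_k$ exceed $1/8$. This gives the rank bound.

\paragraph{Proof of (ii).}
Define $\Delta'_0=UV^*$ and $\Delta'_{t+1}=-\cP_T\cE\Delta'_t$. Repeat the argument above with $\lambda_t=2^{-t}$ and $W=2^t\cE\Delta_t'$, using \eqref{PT} in place of \eqref{factor}. Only the case $a=0$ of \eqref{key} is needed. Append the resulting factors to the list for $t\le p$. On the event above we obtain, for $t\le p$,
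\begin{equation}\label{neumann}
\|\cE\Delta_t'\|\le2^{-t}/8 .
\end{equation}

Every $Z\in T$ can be written as $UB^*+AV^*$ with $\|A\|_F^2+\|B\|_F^2=\|Z\|_F^2$. The tests among $U$ and $V$ therefore give $\|\cP_T\cE\cP_T\|\le2\eta$. Hence $\A$ is injective on $T$, and
\[
\|\cE\Delta_t'\|\le3\kappa\|\Delta_t'\|_F\le3\kappa\sqrt R\,(2\eta)^t .
\]
This proves \eqref{neumann} for $t>p$ as well.

The tuple $Y'=\A^*\A\sum_{t\ge0}\Delta_t'$ thus satisfies $\cP_TY'=UV^*$ and $\|\cP_{T^\perp}Y'\|\le1/4$. For $Z\in\ker\A$ we have $\langle Y',Z\rangle=0$, so the subgradient inequality gives
\[
\|X+Z\|_*\ge\|X\|_*+\langle UV^*,Z\rangle+\|\cP_{T^\perp}Z\|_*\ge\|X\|_*+\tfrac34\|\cP_{T^\perp}Z\|_* .
\]
By injectivity on $T$, the last term is positive unless $Z=0$. \qed

\subsection{Proof of Theorem~\ref{thm:random}}

Define the maximal correlation of the signs by
\[
\gamma=\max\Big|\frac1J\sum_{u\equiv i}\eps_{k,u}\eps_{k',u+\tau}\Big|,
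\]
where the maximum is over all $i,k,k'$ and $|\tau|<n_2$ with $(k',\tau)\ne(k,0)$.

\begin{lemma}\label{lem:code}
For every choice of signs, the operators \eqref{op} are balanced and $\mu\le\gamma$. In particular, $n_2/\kappa^2\ge\frac12\min\{n_2,1/\gamma\}$.
\end{lemma}

\begin{proof}
Let $\omega$ range over the $n_1$-th roots of unity, and let $\xi$ range over $\{\pm1\}^s$. Put $O_{1,k}=\xi_k\diag(\omega^i)$ and $O_{2,k}=\xi_k\diag(\omega^{-j})$. Replacing $Z$ by $O_1ZO_2^*$ multiplies entry $u$ of $\A(Z)$ by $\omega^u$, so the norm is unchanged. The average of $\|\A(O_1Z)\|^2$ is $\sum_{k,i}\|\sum_j(Z_k)_{ij}S^jc_{k,i}\|^2$. This equals $\|Z\|_F^2$, because for fixed $k,i$ the unit vectors $S^jc_{k,i}$ have disjoint supports.

The entries of $\cE_{kk'}$ have modulus at most $\gamma$ and vanish unless $i+j\equiv i'+j'$. So any three indices of a nonzero entry determine the fourth. In the four flattenings that define $\mu$, the numbers of nonzero entries per row and per column are at most $(n_2^2,1)$, $(n_2,n_2)$, $(n_1n_2,1)$ and $(n_2,n_1)$, respectively. Schur's test gives $\mu\le\gamma$. The last claim follows from Theorem~\ref{thm:coh}.
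\end{proof}

Using the bound on $\delta$ from Theorem~\ref{thm:coh} would multiply $R$ by logarithms, so we verify the average ARIP directly.

In this proof, $\xi\lesssim a$ means that $\|\xi\|_{L^{q\ell}}\le C_qa$ for each fixed $q\ge1$, over all the randomness. This relation is preserved under sums, products, and maxima of $(sm)^{O(1)}$ terms. Put $\rho=(R+\ell^4)/J\le1$. We shall show that
\begin{equation}\label{goal}
\|\B(G,G')\|\lesssim\sqrt\rho,\qquad \|\A^*e\|\lesssim\sigma\sqrt{n_1},\qquad\gamma\lesssim\sqrt{\ell/J},
\end{equation}
with an additional factor $\sqrt{n_2/n_1}$ in the first bound for two left frames. The bound on $\gamma$ is Hoeffding's inequality, since each correlation is a mean of $J$ independent signs.

\paragraph{Preliminaries.}
In the rest of this proof, $(x_k)$ and $(\bar h_k)$ denote Gaussian left and right frames, and sums involving them run over active $k$. Extend $x_k$ periodically, and let $\hat h_k(\theta)=\sum_jh_{k,j}e^{-\mathrm ij\theta}$. Since $n_2\ge\ell$, chi-square tail bounds give
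\begin{equation}\label{flat}
\|x_k\|,\|h_k\|\lesssim1,\qquad |x_{k,i}|^2\lesssim\frac{\ell}{n_1},\qquad
\sum_{j=0}^{n_2-1}|x_{k,i+j}|^2\lesssim\frac{n_2}{n_1},\qquad\sum_k|\hat h_k(\theta)|^2\lesssim R+\ell .
\end{equation}
We use the last bound only for $O(m)$ values of $\theta$.

Write $\A=\sum_{k,u}\eps_{k,u}\mathcal T_{k,u}$. Then $\sum_{k,u}\mathcal T_{k,u}^*\mathcal T_{k,u}=\mathcal I$, so $\cE$ is a quadratic form in the signs with no diagonal terms. By Lemma~\ref{lem:chaos}(a), in each test we may replace $\cE$ by $\A'^*\A$, where $\A$ and $\A'$ are now built from independent standard complex Gaussian arrays $\eps$ and $\eps'$. By Jensen's inequality we may use Gaussian $\eps$ in $\A^*e$ as well.

If a Gaussian matrix $M$ has independent columns with covariances $K_i$, then Lemma~\ref{lem:matrix}(a) reads
\begin{equation}\label{cols}
\|M\|^2\lesssim\max_i\trace K_i+\Big\|\sum_iK_i\Big\|+\ell^3\max_i\|K_i\| .
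\end{equation}

Finally, let $T_\theta=\sum_{|\tau|<n_2}e^{\mathrm i\tau\theta}S^\tau$, where $\theta$ ranges over the $2n_2$ multiples of $\pi/n_2$. A block Toeplitz matrix embeds in a block circulant matrix of twice the order. Hence, for any matrices $Z,Z'$ with $m$ rows,
\begin{equation}\label{toep}
\big\|\big(Z'^*S^{j-j'}Z\big)_{0\le j',j<n_2}\big\|\le\max_\theta\|Z'^*T_\theta Z\| .
\end{equation}

\paragraph{The two partial Jacobians.}
Condition on the frames. The matrix $M_h$ of $\A\cJ_{\bar h}$ has independent columns, indexed by $(k,i)$, with covariances
\[
K_{k,i}=\frac1J\sum_{u\equiv i}S^uh_kh_k^*S^{-u}.
\]
The shifts in this sum have disjoint supports. The sum of all the $K_{k,i}$ is circulant, with eigenvalues of the form $J^{-1}\sum_k|\hat h_k(\theta)|^2$. Thus
\begin{equation}\label{Kki}
\trace K_{k,i}\lesssim1,\qquad\|K_{k,i}\|\lesssim1/J,\qquad\Big\|\sum_{k,i}K_{k,i}\Big\|\lesssim(R+\ell)/J .
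\end{equation}

Up to conjugation of the input, $\A\cJ_x$ is the matrix $M_x$ with columns $S^jz_k$, where $z_{k,u}=J^{-1/2}\eps_{k,u}x_{k,u}$. Both $\E_\eps M_x^*M_x$ and $\E_\eps M_xM_x^*$ are diagonal, with entries $\lesssim1$ and $\lesssim R/J$, respectively. Different variables $\eps_{k,u}$ occupy disjoint sets of $n_2$ entries. In the notation of Lemma~\ref{lem:matrix}(a), this gives $v(M_x)^2\le n_2\max|x_{k,i}|^2/J\lesssim\ell/J$.

By Lemma~\ref{lem:matrix}(a), both $M=M_h$ and $M=M_x$ therefore satisfy
\begin{equation}\label{M}
\|\E_\eps MM^*\|\lesssim\rho,\qquad v(M)^2\lesssim\ell/J,\qquad\|M\|\lesssim1 .
\end{equation}

\paragraph{The test $\B_1$ with at least one right frame.}
We have to bound $\|M'^*M_h\|$, where $M'$ is of either type and is built from $\eps'$. Given $M'$, this product has independent columns with covariances $M'^*K_{k,i}M'$. By \eqref{Kki} and \eqref{M}, the last two terms of \eqref{cols} are $\lesssim\rho$. For the first term, Gaussian concentration in $\eps'$ and \eqref{M} give
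\[
\trace(M'^*K_{k,i}M')\le\max_u\|M'^*S^uh_k\|^2\lesssim\rho+\ell\cdot\ell/J\le2\rho .
\]
Hence $\|M'^*M_h\|\lesssim\sqrt\rho$.

\paragraph{The test $\B_1$ with two left frames.}
Let $Z$ and $Z'$ be the $m\times R$ matrices with columns $z_k$ and $z'_k$. By \eqref{toep}, it suffices to bound $\|Z'^*T_\theta Z\|$. Fix unit vectors $a,a'\in\C^R$. The vector $Za$ has independent Gaussian entries, with variances
\[
d_u^2=J^{-1}\sum_k|a_k|^2|x_{k,u}|^2 .
\]
By \eqref{flat}, uniformly in $a$, these sum to $\lesssim1$ in total and to $\lesssim n_2/m$ over any window of length $2n_2$. Define $d'_u$ in the same way for $Z'a'$.

The matrix $T_\theta$ is banded, with entries of modulus at most one. So $\diag(d')\,T_\theta\diag(d)$ has squared Frobenius norm $\lesssim n_2/m$. By Schur's test with the weights $d$ and $d'$, its spectral norm is also $\lesssim n_2/m$. Lemma~\ref{lem:chaos}(b) and a union bound over a net of $e^{CR}$ pairs $(a,a')$ give
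\[
\|Z'^*T_\theta Z\|\lesssim\sqrt{(R+\ell)n_2/m}+(R+\ell)n_2/m\le2\sqrt{\rho\,n_2/n_1}.
\]

\paragraph{The test $\B_0$ and the noise.}
Let $w\in\C^m$ be a centered complex Gaussian vector with covariance $K$, independent of $\eps$. Suppose that a number $\beta$ satisfies
\[
\max_\theta|\E\,w^*T_\theta w|\le\beta,\qquad\|K\|\le\ell\beta/m .
\]
We claim that $\|\A^*w\|^2\lesssim\beta/J$.

We have $\|T_\theta\|\le2n_2$ and $\|T_\theta\|_F^2\le2n_2m$. So Lemma~\ref{lem:chaos}(b) gives
\[
|w^*T_\theta w|\lesssim\beta+\ell\beta\big(\sqrt{\ell/J}+\ell/J\big)\le3\beta .
\]
Put $w_{[u]}=(w_u,\dots,w_{u+n_2-1})^T$. Given $w$, the rows of $\A_k^*w$ are independent, with covariances $K_i=J^{-1}\sum_{u\equiv i}w_{[u]}w_{[u]}^*$. Their sum is the Toeplitz matrix with entries $J^{-1}w^*S^{j'-j}w$. By \eqref{toep}, its norm is $\lesssim\beta/J$. Its diagonal entries equal $\|w\|^2/J$, which bounds $\trace K_i$.

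Next, $JK_i$ is the Gram matrix of an $n_2\times J$ array of distinct coordinates of $w$. By Lemma~\ref{lem:gauss}(b), $J\|K_i\|\lesssim\|K\|(n_2+J)$. Therefore
\[
\ell^3\|K_i\|\lesssim\frac\beta J\,\ell^4\Big(\frac1J+\frac1{n_1}\Big)\le\frac{2\beta}J .
\]
The claim follows from \eqref{cols} and a maximum over $1\le k\le s$.

For $w=e$ we can take $\beta=2\sigma^2m$. This gives the noise bound in \eqref{goal}.

For the test $\B_0$, take $w=\sum_k\A_k'(x_kh_k^T)$ and condition on the frames. Then
\[
\E\,w^*T_\theta w=\sum_k\|x_k\|^2|\hat h_k(\theta)|^2,\qquad K=\sum_{k,i}|x_{k,i}|^2K_{k,i}.
\]
By \eqref{flat} and \eqref{Kki} we can take $\beta\lesssim R+\ell$. This completes the proof of \eqref{goal}.

\paragraph{Conclusion.}
Apply Jensen's and Markov's inequalities to \eqref{goal}. With probability at least $1-1/(2sm)$ over the signs, there is an absolute $C'$ such that the average ARIP holds with $\delta=C'\sqrt\rho$, and
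\[
\E_e\|\A^*e\|\le C'\sigma\sqrt{n_1},\qquad\gamma\le C'\sqrt{\ell/J}.
\]
Fix such signs. If the constant $C$ in Theorem~\ref{thm:random} is large, then $\delta$ is as small as we wish. By Lemma~\ref{lem:code}, the operators are balanced and $n_2/\kappa^2$ is at least a large multiple of $\ell$. So Theorem~\ref{thm:main} applies with $p\ge10\ell$, and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}

We first bound $\gamma$. Write $i+\tau=i'+an_1$ with $0\le i'<n_1$ and $a\in\{-1,0,1\}$. The corresponding correlation equals
\[
\frac1J\sum_{z\in\mathbb F\setminus\{0\}}(-1)^{\Tr P(z)},\qquad P(z)=P_{k,i}(z)+P_{k',i'}(\alpha^az).
\]
If $a=0$, then $(k,i)\ne(k',i')$, and so $P\ne0$. If $a\ne0$, the coefficient of $z^3$ is $1+\alpha^{3a}\ne0$. Only odd powers occur in $P$, so it has odd degree, at most $2b+3$. For a polynomial of odd degree, Weil's bound \cite[Theorem~5.38]{LN} states that $|\sum_{z\in\mathbb F}(-1)^{\Tr P(z)}|\le(\deg P-1)2^{d/2}$. Hence $\gamma\le C'b/\sqrt J$ for an absolute $C'$.

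Next we bound $\|\A_k\|$. The matrix $\A_k\A_k^*=\sum_{i,j}S^jc_{k,i}c_{k,i}^*S^{-j}$ is block diagonal over the residue classes modulo $n_1$. The $n_2$ indices $i$ that contribute to one class form at most two intervals, and $i+j$ is constant on each. Split these intervals into at most $n_2/J+4$ groups on which $\lfloor i/2^d\rfloor$ is constant. Within a group only $v_0$ varies. By orthogonality of characters, each group contributes at most $(2^d/J)I\preceq2I$. Therefore
\[
\|\A_k\|^2\le2n_2/J+8,\qquad\|\cE_{\rm act}\|\le R\,(2n_2/J+8).
\]

By Lemma~\ref{lem:code} and Theorem~\ref{thm:coh}, the operators are balanced and satisfy the average ARIP for every active set of size $R$, with $\delta$ an absolute multiple of
\[
\ell\Big(b\sqrt{\frac RJ}+\frac RJ+\frac R{n_2}\Big).
\]
If the constant $C$ in the hypotheses is large, then $\delta$ is small and $n_2/\kappa^2$ is at least a large multiple of $\ell$. Theorem~\ref{thm:main} applies with $p\ge10\ell$ and completes the proof. \qed

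\section{Conclusion and Future Directions}\label{s:concl}

For balanced operators and constituents with random singular vectors, near isometry on random tangent spaces and a mild bound on the peak gain are enough for both hard thresholding and nuclear norm minimization. For Hadamard-coded random access, this gives a number of samples proportional to the number of unknowns, with no knowledge of the active set and no dependence on the powers. It also gives deterministic codes that lose only logarithmic factors.

Several problems remain open. Our guarantees hold for typical signals, and the proof does not cover messages from a finite alphabet or channels longer than the message. We have not determined the best constant in Theorem~\ref{thm:random} or the true size of its additive logarithm. The balance condition is used only to center the bilinear maps in Lemma~\ref{lem:compare}, and we do not know whether it can be dropped. Finally, positive semidefinite constituents, as in quantum state demixing, lack the sign symmetry on which the same lemma relies.

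\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

\begin{lemma}\label{lem:gauss}
Let $g,g'$ be independent standard Gaussian vectors, let $\nu$ be a seminorm on a finite-dimensional space, and let $q\ge1$.
\begin{enumerate}
\item[(a)] (Maurey--Pisier \cite{Pisier}.) If $\Phi$ is Lipschitz, then $\E\,\nu(\Phi(g)-\E\Phi(g))^q\le(\pi/2)^q\,\E\,\nu(d\Phi_g(g'))^q$.
\item[(b)] If $\xi,\xi'$ are centered Gaussian vectors with $\operatorname{Cov}\xi\preceq\operatorname{Cov}\xi'$, then $\E\,\nu(\xi)^q\le\E\,\nu(\xi')^q$.
\item[(c)] (Gaussian isoperimetry \cite{Ledoux}.) If $\PP(g\in\Omega)\ge1/2$, then $\PP(\dist(g,\Omega)\ge t)\le e^{-t^2/2}$.
\end{enumerate}
\end{lemma}

Part (b) follows from Jensen's inequality, since $\xi'$ has the law of $\xi$ plus an independent centered Gaussian vector.

\begin{lemma}\label{lem:matrix}
Let $N\ge2$ bound the dimensions of the matrices below and, in (b), the ranges of the indices.
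\begin{enumerate}
\item[(a)] (\cite{BBvH}, with Gaussian concentration.) Let $M$ have centered jointly Gaussian entries, and let $v(M)^2$ be the norm of the covariance matrix of these entries. For $q\ge1$,
\[
(\E\|M\|^q)^{1/q}\le C\Big(\|\E MM^*\|^{1/2}+\|\E M^*M\|^{1/2}+\big(\log^{3/2}N+\sqrt q\big)\,v(M)\Big).
\]
\item[(b)] (Iterated noncommutative Khintchine inequality \cite{HP,BLNvH}.) For independent standard Gaussian variables $g_a,g'_b$ and fixed matrices $A_{ab}$,
\[
\Big(\E\Big\|\sum_{a,b}g_ag_b'A_{ab}\Big\|^2\Big)^{1/2}\le C\log N\cdot\max\|\mathbf A\| .
\]
The maximum is over the four block matrices $\mathbf A$ obtained from $(A_{ab})$ by adjoining each of $a$ and $b$ to either the row index or the column index.
\end{enumerate}
\end{lemma}

\begin{lemma}[{see \cite[Chapter~6]{Ver}}]\label{lem:chaos}
\leavevmode
\begin{enumerate}
\item[(a)] (Decoupling and Gaussian comparison.) Let $\eps_a$ be independent uniform signs, and let $g_a,g'_a$ be independent standard complex Gaussian variables. For vectors $v_{ab}$, a seminorm $\nu$ and $q\ge1$,
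\[
\Big\|\nu\Big(\sum_{a\ne b}\eps_a\eps_bv_{ab}\Big)\Big\|_{L^q}\le C\,\Big\|\nu\Big(\sum_{a,b}\bar g'_ag_bv_{ab}\Big)\Big\|_{L^q}.
\]
\item[(b)] (Hanson--Wright.) Let $g,g'$ be independent standard Gaussian vectors and let $A$ be a matrix. Each of $|g^*Ag-\E\,g^*Ag|$ and $|g'^*Ag|$ is at most $C(\sqrt t\,\|A\|_F+t\|A\|)$ with probability at least $1-4e^{-t}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Daleckii--Krein; see \cite[Section~V.3]{Bhatia}}]\label{lem:DK}
If $\varphi$ is a real $C^1$ function, then $Y\mapsto\varphi(Y)$ is $C^1$ on Hermitian matrices. In an eigenbasis of $Y$ with eigenvalues $\theta_a$, its derivative $d\varphi_Y(Z)$ has entries $\frac{\varphi(\theta_a)-\varphi(\theta_b)}{\theta_a-\theta_b}Z_{ab}$, where the quotient means $\varphi'(\theta_a)$ if $\theta_a=\theta_b$.
\end{lemma}

\end{document}
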